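# Fluid queues driven by a local time and an arbitrary Lévy process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konstantopoulos, Kyprianou, Salminen and Sirviö found the stationary law of a buffer that is fed by a local time $L$ and drained at constant rate. We replace the constant drain by an arbitrary independent Lévy process $Z$, with no restriction on its jumps, and allow $L$ to be any stationary regenerative local time. The stationary content has the law of $S+L(0,G+M]$, where $(G,S)$, $M$ and $L$ are independent. Here $(G,S)$ are the time and height of the maximum of $Z$, and $M$ is the maximum of a real Lévy process whose exponent we identify. We also obtain the joint law of the content and the age of the busy period, and the transient law. Two further results treat local time acting as service, and local times at several points.

## 1. Introduction

Let $L$ be the local time at a point of a stationary Markov process $X$, viewed as a random measure on $\mathbb R$ with rate $\mu$. Let $Z$ be an independent Lévy process. We study the queue

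$$
Q_t=\sup_{s\le t}\big(L(s,t]+Z_t-Z_s\big). \tag{1}
$$

The positive jumps of $Z$ are additional arrivals and its negative jumps are batch services. It may also have a Gaussian part.

### Previous results

The main theorem of Konstantopoulos, Kyprianou, Salminen and Sirviö [7, Theorem 3] treats $Z_t=-t$, with $X$ a reflected spectrally one-sided Lévy process. It states that

$$
P(Q_0>a)=\mu e^{-\theta^*a},\qquad a\ge0, \tag{2}
$$

for an explicit $\theta^*$. The same model was solved for reflected Brownian motion in [11], for diffusions in [9], and for general inverse subordinators by Sirviö [13]. Konstantopoulos, Kyprianou and Salminen [8] later found, for a general local time, the joint law of a busy period, its maximum and the following idle period. All these papers assume a constant drain.

The closest results with random $Z$ restrict both processes.

* Ott [12] reduces a queue with independent renewal and compound Poisson input streams to a related GI/G/1 queue. This covers (1) when $L$ is a renewal stream and $Z$ is an M/G/1 net input.
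* Boxma and Ivanovs [3] solve two coupled queues in which the regulator of each provides service to the other; see also [6]. Both driving Lévy processes must have no negative jumps. Their answer is expressed through Wiener–Hopf factors of auxiliary Lévy processes.
* If both processes are Brownian, $(X,Q)$ is a reflected Brownian motion in a quadrant, for which see [4].

### What is new

We solve (1) for every stationary regenerative local time and every Lévy process with $EZ_1<-\mu$ (Theorems 1 and 2). The solution includes the joint law of the content and the age of the busy period. Its transient version needs no assumption on $Z$. Formula (2) is the case in which $G=S=0$ and $M$ is exponential.

Theorem 3 treats the net input $Z-L$ in the same generality. For one-way coupling, this removes the jump restriction of [3] on the assisted queue and allows any local time as the source of assistance. We do not treat two-way coupling. Theorem 4 allows local times at finitely many points. To my knowledge, no solution was previously available for a general local time together with a general Lévy process.

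The answers involve the Wiener–Hopf factors of $Z$ and of one further real Lévy process. Such factors cannot be avoided, because for $L(dt)=\mu\,dt$ the problem already is that of the supremum of a general Lévy process.

The proof has two steps. The first reduces the problem to the ladder points of $Z$, using the classical splitting and time-reversal ideas of [5], [15] and [2]. The second is an exchange lemma, which moves the supremum inside the local time. An auxiliary Lévy process built from passage times already appears, through an analytic argument, in [3].

## 2. Notation and results

### The local time

Let $\tau$ be an unkilled subordinator, not identically zero. Write $Ee^{-\theta\tau_x}=e^{-x\phi(\theta)}$ and $\mu=1/E\tau_1\in[0,\infty)$. Put

$$
\ell(t)=\inf\{x\ge0:\tau_x\ge t\},\qquad t\in\mathbb R .
$$

This function is finite, nondecreasing and left-continuous, and it vanishes exactly for $t\le0$. For $x\ge0$,

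$$
\ell(t)\le x\iff t\le\tau_x. \tag{3}
$$

A *stationary local time* is a stationary random measure $L$ such that

$$
L(-t,0]=\ell(t-D),\qquad t\ge0, \tag{4}
$$

where $D\in[0,\infty)$ is independent of $\tau$.

The local time at a point of a stationary positive recurrent strong Markov process has this form, since stationary regenerative sets are reversible [14]. Then $D$ is the time since the last visit to the point. As in [7, 8], visits to an irregular point receive independent exponential weights.

Stationarity and (4) give $Ee^{-\theta D}/\phi(\theta)=EL(0,1]/\theta$. Letting $\theta\downarrow0$ shows that

$$
EL(0,t]=\mu t,\qquad Ee^{-\theta D}=\mu\,\phi(\theta)/\theta. \tag{5}
$$

In particular $\mu>0$ in the stationary case. On $(0,\infty)$ the law of $D$ has a density, namely $\mu$ times the tail of the Lévy measure of $\tau$.

### The Lévy process

Let $Z=(Z_t)_{t\in\mathbb R}$ be any real Lévy process with $Z_0=0$, independent of $\tau$, $D$ and $L$. Put $z(t)=-Z_{-t}$ for $t\ge0$. This is the left-continuous version of a copy of $(Z_t)_{t\ge0}$.

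Fix $q\ge0$. Let $\zeta,\zeta'$ be exponential times of rate $q$, independent of each other and of everything else. They equal $\infty$ when $q=0$. Unless stated otherwise we assume

$$
q>0,\qquad\text{or}\qquad q=0\ \text{ and }\ -\infty\le EZ_1<-\mu. \tag{H}
$$

For $r\in\mathbb R$, let $f_r(t)=z(t)+\ell(t+r)$ and define

$$
Q^r=\sup_{0\le t\le\zeta}f_r(t),\qquad B^r=\inf\Big\{t\ge0:\sup_{0\le s\le t}f_r(s)=Q^r\Big\}.
$$

Write $(Q,B)$ for this pair when $r=-D$. For $q=0$, $Q$ is the stationary content $Q_0$ of (1), and $B$ is the age of the current busy period:

$$
B=\inf\Big\{t\ge0:\inf_{-t\le s\le0}Q_s=0\Big\}.
$$

For $q>0$, $(Q,B)$ has the law of the same two quantities at time $\zeta$ for a queue started empty.

Let $S$ and $G$ be defined like $Q^r$ and $B^r$, but with $\ell\equiv0$. Let $(\sigma_y,H_y)_{y\ge0}$ be the weak descending ladder process of $Z$. Thus $\sigma$ is the inverse local time at the infimum and $H_y=-Z_{\sigma_y}$. This is a bivariate subordinator, possibly killed, and we set $\sigma_y=\infty$ after killing. Its Laplace exponent $\kappa$ and the law of $(G,S)$ are given by the classical formulas [1, Ch. VI], [10, Ch. 6]:

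$$
\kappa(\alpha,b)=\exp\int_0^\infty E\big[e^{-t}-e^{-\alpha t+bZ_t};\,Z_t\le0\big]\frac{dt}t,
$$

$$
A(\alpha,b):=Ee^{-\alpha G-bS}=\exp\Big(-\int_0^\infty e^{-qt}E\big[1-e^{-\alpha t-bZ_t};\,Z_t>0\big]\frac{dt}t\Big). \tag{6}
$$

A constant factor in $\kappa$ has no effect on the laws below.

### The auxiliary process

Let $\tau'$ be an independent copy of $\tau$, and set

$$
V_y=\sigma_y-\tau'(H_y),\qquad M(t)=\sup\{V_y:\sigma_y<t\}\quad(t>0),\qquad M=M(\zeta').
$$

By subordination, $V$ killed when $\sigma$ reaches $\zeta'$ is a possibly killed Lévy process. Conditioning on $(\sigma_y,H_y)$ gives

$$
E\big[e^{iuV_y};\sigma_y<\zeta'\big]=e^{-y\Psi_q(u)},\qquad \Psi_q(u)=\kappa\big(q-iu,\phi(iu)\big). \tag{7}
$$

So $m_q(u):=Ee^{iuM}$ is the ascending Wiener–Hopf factor of $\Psi_q$:

$$
m_q(u)=\exp\Big(-\int_0^\infty E\big[1-e^{iuV_y};\,V_y>0,\ \sigma_y<\zeta'\big]\frac{dy}y\Big).
$$

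The proof of Theorem 1 shows that $M<\infty$ under (H).

On the right-hand sides below, the pair $(G,S)$, the collection $(\sigma,H,\tau',\zeta')$, and the local time $(\tau,D,L)$ are taken **mutually independent**.

**Theorem 1.** *Assume (H). For every $r\in\mathbb R$,*

$$
(Q^r,B^r)\overset d=\Big(S+\ell(G+M+r),\ \ G+\inf\big\{t>0:\ell(G+M(t)+r)\ge\ell(G+M+r)\big\}\Big).
$$

Since $r$ is arbitrary, Theorem 1 also gives the law of $(Q,B)$ conditionally on $D$.

**Theorem 2.** *Assume (H) and let $L$ be a stationary local time. Then*

$$
\boxed{\,Q\overset d=S+L(0,G+M].\,} \tag{8}
$$

*Moreover, the following hold.*

*(a) For $a\ge0$,*

$$
P(Q\le a)=P\big(S\le a,\ G+M\le D+\tau_{a-S}\big).
$$

*In particular $P(Q=0)=P(S=0)P(M\le D)$. Also $EQ=ES+\mu(EG+EM)$ in $[0,\infty]$.*

*(b) For $b>0$, with the integral improper at $0$,*

$$
Ee^{-bQ}=\frac{A(0,b)}2+\frac{\mu b}\pi\int_0^\infty\operatorname{Re}\Big[A(-iu,b)\,m_q(u)\,\frac{\phi(iu)}{b+\phi(iu)}\Big]\frac{du}{u^2}.
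$$

*(c) The age of the busy period is a sum of two independent terms:*

$$
B\overset d=G+K,\qquad K=\inf\{t>0:M(t)\ge M-D\}.
$$

*If $q=0$ and $\alpha>0$, then $Ee^{-\alpha K}=P(N_\alpha\le D)$, where $N_\alpha$ is independent of $D$ and*

$$
Ee^{iuN_\alpha}=\Big(1-\frac{\Psi_0(u)}{\Psi_\alpha(u)}\Big)\frac{m_0(u)}{m_\alpha(u)}.
$$

Next let the local time provide service, as the idle time of a high-priority class does for a low-priority class. Put

$$
Q^-=\sup_{0\le t\le\zeta}\big(z(t)-L(-t,0]\big).
$$

Let $(\sigma^+,H^+)$ be the descending ladder process of $-Z$, with exponent $\kappa^+$. Define

$$
M^+=\sup\{\tau'(H^+_y)-\sigma^+_y:\sigma^+_y<\zeta'\}.
$$

As in (7), this is the supremum of a possibly killed Lévy process, with exponent $\kappa^+(q+iu,\phi(-iu))$. Let $T_a=\inf\{t\ge0:Z_t>a\}$ and $O_a=Z_{T_a}-a$.

**Theorem 3.** *For every stationary local time, every Lévy process $Z$, and all $q\ge0$ and $a\ge0$,*

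$$
P(Q^->a)=P\big(T_a<\zeta,\ D+\tau(O_a)+M^+>T_a\big),
$$

*where $(T_a,O_a)$, $\zeta$, $D$, $\tau$ and $M^+$ are independent.*

The law of $(T_a,O_a)$ is given by the Pecherskii–Rogozin identity [10, Ch. 6]: for $\alpha,b,c>0$ with $b\ne c$,

$$
\int_0^\infty e^{-ba}E\big[e^{-\alpha T_a-cO_a};T_a<\infty\big]\,da=\frac{\kappa^+(\alpha,b)-\kappa^+(\alpha,c)}{(b-c)\,\kappa^+(\alpha,b)}.
$$

A positive multiple of a local time is again a local time. Theorems 2 and 3 therefore cover $Z$ plus any real multiple of $L$.

Finally, the inverse of a sum of local times at finitely many points is Markov additive, its phase being the point visited. The formula for the content extends to this case.

**Theorem 4.** *Let $(\tau,J)$ be a Markov additive process with finitely many phases, independent of $Z$. Suppose that $\tau_0=0$ and that $\tau$ is right-continuous, nondecreasing and unbounded. Define $\ell$ and $Q^r$ as before. If $q>0$, or if $q=0$ and $Z_t\to-\infty$, then*

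$$
P(Q^r\le a)=\sum_jP\big(S\le a,\ J_{a-S}=j,\ G+M_j+r\le\tau_{a-S}\big).
$$

*Here $M_j$ is defined like $M$, with $\tau'$ started in phase $j$, and $(G,S)$, $(\tau,J)$ and $M_j$ are independent.*

## 3. The exchange lemma

**Lemma 5.** *Let $y\mapsto t_y$ and $y\mapsto h_y$ be deterministic, bounded, nondecreasing, right-continuous functions on $[0,y_*)$, with $h_0=0$. Then the two processes*

$$
\sup_{y<v}\big(\ell(t_y)-h_y\big)\qquad\text{and}\qquad\ell\Big(\sup_{y<v}\big(t_y-\tau'(h_y)\big)\Big),\qquad 0<v\le y_*,
$$

*have the same finite-dimensional distributions.*

*Proof.* First restrict $y$ to a finite set $0=y_1<\dots<y_n$. Write $t_k,h_k$ for the values at $y_k$. Put $\delta_1=0$ and $\delta_k=h_k-h_{k-1}$ for $k\ge2$. Define

$$
a_k=\max_{j\le k}\big(\ell(t_j)-h_j\big),\qquad p_k=\tau(a_k+h_k),
$$

$$
a'_k=\max_{j\le k}\ell\big(t_j-\tau'(h_j)\big),\qquad p'_k=\tau(a'_k)+\tau'(h_k),
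$$

and let all four variables be $0$ for $k=0$.

We claim that $(a_k,p_k)$ and $(a'_k,p'_k)$ are Markov chains with the same transitions. The $k$th transition from $(a,p)$ is as follows. Take $\xi\overset d=\tau_{\delta_k}$ and an independent copy $\tilde\tau$ of $\tau$, and move to

$$
\big(a+w,\ p+\xi+\tilde\tau_w\big),\qquad w=\inf\{x\ge0:p+\xi+\tilde\tau_x\ge t_k\}. \tag{9}
$$

For the first sequence, put $x_0=0$ and $x_k=a_k+h_k$. By (3),

$$
x_k=\max\big(x_{k-1}+\delta_k,\ \ell(t_k)\big)=\inf\{x\ge x_{k-1}+\delta_k:\tau_x\ge t_k\}.
$$

So the $x_k$ form a nondecreasing sequence of finite stopping times of $\tau$. Also $a_k-a_{k-1}=x_k-(x_{k-1}+\delta_k)$. The strong Markov property at $x_{k-1}$ gives (9), with $\xi$ the increment of $\tau$ over the next $\delta_k$ units and $\tilde\tau$ its increments after that.

For the second sequence, (3) gives

$$
a'_k=\inf\{x\ge a'_{k-1}:\tau_x+\tau'(h_k)\ge t_k\}.
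$$

The $a'_k$ are stopping times for the filtration of $\tau$ enlarged at time $0$ by the whole path of $\tau'$. Hence $\tilde\tau=\tau(a'_{k-1}+\cdot)-\tau(a'_{k-1})$ is a copy of $\tau$, independent of the pair formed by $\tau'$ and the first $k-1$ steps. Those steps depend only on $\tau$ and on $\tau'$ up to time $h_k-\delta_k$. They are therefore independent of $\xi=\tau'(h_k)-\tau'(h_k-\delta_k)$. This again gives (9), and the claim follows.

Thus $(a_k)_{k\le n}\overset d=(a'_k)_{k\le n}$. Since $\ell$ is nondecreasing, this is the lemma for a finite index set.

Now let the finite sets increase to the rationals of $[0,y_*)$. The function $y\mapsto t_y-\tau'(h_y)$ is right-continuous. The function $y\mapsto\ell(t_y)-h_y$ is at every point at most its right limit. So both suprema over $y<v$ may be taken over rational $y$. Finally, $\ell$ commutes with increasing limits because it is left-continuous. ∎

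## 4. Reduction to the ladder points

For a nonempty bounded subset of the plane, define its *peak* as the leftmost of the highest points of its closure. For $q>0$, the peak of the graph of $f_r$ on $[0,\zeta]$ is $(B^r,Q^r)$. Two such sets have the same peak if every point of each lies on, or vertically below, a point of the closure of the other.

Write $I_s=-\inf_{0\le u\le s}Z_u$ and $R=Z+I$. We use three standard facts [1, Chs. II, IV, VI], [5], [10, Ch. 6].

**(F1)** We have $R(\sigma_y)=0$ and $H_y=I(\sigma_y)$. The range of $\sigma$ and the zero set of $R$ have the same closure. The complementary intervals, called excursion intervals, are the nonempty intervals $(\sigma_{y-},\sigma_y)$.

**(F2)** Let $q>0$, $y_*=\inf\{y:\sigma_y\ge\zeta\}$ and $g=\sigma_{y_*-}$. The path $(\sigma_y,H_y)_{y<y_*}$ is a bivariate subordinator run for an independent exponential time. It is independent of $(\zeta-g,R_\zeta)$.

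**(F3)** If $U$ is a Lévy process and $T$ is a fixed or independent time, then $(U_{T-}-U_{(T-y)-})_{0\le y<T}$ has the law of $(U_y)_{0\le y<T}$.

We also need two path properties. The first is that, almost surely,

$$
I_s=\sup\{H_y:\sigma_y\le s\}\qquad\text{for all }s\ge0. \tag{10}
$$

If $0$ is irregular for $R$, the zero set is discrete and equals the range of $\sigma$, so (10) is clear. It is also clear whenever $s$ is in the range of $\sigma$. In the remaining case $0$ is regular, $\sigma$ is strictly increasing, and $s\in[\sigma_{y-},\sigma_y)$ for some $y$. On this interval $I$ is constant. The jumps of $I$ occur at countably many stopping times at which $R=0$. By regularity, none of these times begins an excursion interval. So $I$ is continuous at $\sigma_{y-}$, and $I_s=H_{y-}$. This proves (10).

The second is that, almost surely,

$$
R\text{ is bounded away from }0\text{ on compact subsets of excursion intervals.} \tag{11}
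$$

Indeed, for rational $p$ the stopping times $\inf\{s\ge p:R_s<1/n\}$ increase with $n$. By quasi-left-continuity, $R$ vanishes at their limit whenever that limit is finite.

**Proposition 6.** *Let $q>0$. Let $\ell$ be any finite, nondecreasing, left-continuous random function on $\mathbb R$, independent of $(Z,\zeta)$. Then $(B^r,Q^r)$ has the law of the peak of*

$$
\big\{\big(G+\sigma_y,\ S-H_y+\ell(G+\sigma_y+r)\big):\sigma_y<\zeta'\big\}, \tag{12}
$$

*where $(G,S)$, $(\sigma,H)$, $\zeta'$ and $\ell$ are independent.*

*Proof.* By stationarity of increments, we may replace $z(t)$ by $Z_\zeta-Z_{\zeta-t}$ for $0\le t\le\zeta$. Put

$$
\eta(s)=Z_\zeta-Z_s+\ell(\zeta-s+r).
$$

We need the peak of $\mathcal A=\{(\zeta-s,\eta(s)):0\le s<\zeta\}$. Omitting $s=\zeta$ is harmless, because $Z$ is a.s. continuous at $\zeta$ and so $\eta(\zeta-)\ge\eta(\zeta)$.

*Step 1: $\mathcal A$ has the same peak as its subset $\mathcal A'=\{(\zeta-\sigma_y,\eta(\sigma_y)):y<y_*\}$.*

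We have $\eta(\sigma_y)=Z_\zeta+H_y+\ell(\zeta-\sigma_y+r)$. For $s<\zeta$, (10) and the monotonicity of $\ell$ give

$$
\eta(s)+R_s=Z_\zeta+I_s+\ell(\zeta-s+r)\le\sup\{\eta(\sigma_y):\sigma_y\le s\}. \tag{13}
$$

So the two peaks have the same height, say $\eta^*$. Let $(\zeta-s^*,\eta^*)$ be the peak of $\mathcal A$. It remains to show that this point lies in the closure of $\mathcal A'$.

Choose $s_n<\zeta$ with $s_n\to s^*$ and $\eta(s_n)\to\eta^*$. By (13), $R_{s_n}\to0$. Let $g_n=\sup\{\sigma_y:\sigma_y\le s_n\}$. By (10) and the monotonicity of $\sigma$ and $H$, there are $y_n$ with

$$
g_n-1/n<\sigma_{y_n}\le s_n,\qquad H_{y_n}>I_{s_n}-1/n.
$$

Then $\eta(\sigma_{y_n})\ge\eta(s_n)-1/n$, so $\eta(\sigma_{y_n})\to\eta^*$. If $s_n-g_n\to0$ along a subsequence, we are done.

Otherwise $s_n-g_n\ge\delta>0$ for all large $n$. Only finitely many excursion intervals of length at least $\delta$ begin before $\zeta$. So a subsequence of $(s_n)$ lies in a single excursion interval $(s_-,s_+)$, with $s_-<s^*\le s_+$. Since $R_{s_n}\to0$, (11) forces $s^*=s_+$, which is a value of $\sigma$.

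The endpoints of excursion intervals and the discontinuities of $\ell$ form countable sets independent of $\zeta$, and $\zeta$ has a density. Hence, almost surely, $s_+\ne\zeta$ and $\ell$ is continuous at $\zeta-s_++r$. It follows that $s_+<\zeta$ and

$$
\eta(s_+)=Z_\zeta+I_{s_+}+\ell(\zeta-s_++r)\ge\lim_n\eta(s_n)=\eta^*.
$$

So the peak of $\mathcal A$ belongs to $\mathcal A'$. This completes Step 1.

*Step 2: reversing the ladder process.*

By (10) and the continuity of $Z$ at $\zeta$, we have $I_\zeta=H_{y_*-}$. When $\ell\equiv0$, the peak of $\mathcal A'$ is therefore $(\zeta-g,R_\zeta)$. By Step 1 this pair has the law of $(G,S)$, and we now denote it by $(G,S)$.

For $0\le y<y_*$ put

$$
\sigma^*_y=g-\sigma_{(y_*-y)-},\qquad H^*_y=H_{y_*-}-H_{(y_*-y)-}.
$$

By (F2) and (F3), this path is independent of $(G,S)$ and has the law of the ladder process killed when $\sigma$ reaches $\zeta'$. The path and $(G,S)$ are jointly independent of $\ell$. Since

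$$
\zeta-\sigma_y=G+(g-\sigma_y),\qquad Z_\zeta+H_y=S-(H_{y_*-}-H_y),
$$

we obtain

$$
\mathcal A'=\big\{\big(G+\sigma^*_{y-},\ S-H^*_{y-}+\ell(G+\sigma^*_{y-}+r)\big):0<y\le y_*\big\}.
$$

Let $\mathcal A''$ be the set defined in the same way from $(\sigma^*_y,H^*_y)$, $0\le y<y_*$. Since $\ell$ is left-continuous, every point of $\mathcal A'$ is a limit of points of $\mathcal A''$. Since $\ell$ is nondecreasing, taking limits from the right shows that every point of $\mathcal A''$ lies on, or vertically below, a limit of points of $\mathcal A'$. The two sets therefore have the same peak, and $\mathcal A''$ has the form (12). ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

First let $q>0$. In (12), condition on $G,S,\sigma,H,\zeta'$ and put

$$
F(t)=\sup\{\ell(G+\sigma_y+r)-H_y:\sigma_y<t\wedge\zeta'\},\qquad t>0.
$$

The peak of (12) is

$$
\big(G+\inf\{t>0:F(t)=F(\zeta')\},\ \ S+F(\zeta')\big).
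$$

Since $F$ is nondecreasing, the infimum may be taken over rational $t$.

Each set $\{y:\sigma_y<t\wedge\zeta'\}$ is an interval $[0,v)$ with $v>0$. Apply Lemma 5 with $t_y=G+\sigma_y+r$ and $h_y=H_y$. It shows that $F$ has the same conditional finite-dimensional distributions as

$$
t\longmapsto\ell\big(G+M(t\wedge\zeta')+r\big).
$$

This proves the theorem for $q>0$.

Now assume $EZ_1<-\mu$. By the strong law of large numbers, $z(t)\to-\infty$ and $f_r(t)\to-\infty$. The ladder process is unkilled, both its coordinates tend to infinity, and

$$
\frac{\tau'(H_y)}{\sigma_y}=\frac{\tau'(H_y)}{H_y}\cdot\frac{-Z_{\sigma_y}}{\sigma_y}\longrightarrow\frac{-EZ_1}\mu\in(1,\infty].
$$

Hence $V_y\to-\infty$, and $M(t)=M(\infty)<\infty$ for all large $t$.

Realize $\zeta$ and $\zeta'$ as fixed unit exponential variables divided by $q$, and let $q\downarrow0$. Almost surely, $(Q^r,B^r)$, $(G,S)$ and $M$ eventually equal their values for $q=0$. So the identity passes to the limit. ∎

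### Proof of Theorem 2

Condition on $D$ and apply Theorem 1 with $r=-D$. This gives

$$
Q\overset d=S+\ell(G+M-D)=S+L(-G-M,0].
$$

Stationarity and independence of $L$ now give (8).

(a) The distribution function follows from (3). For $a=0$, note that $S=0$ implies $G=0$. The mean follows from (5) and (8).

(b) Let $e_b$ be an independent exponential variable of rate $b$. By (3),

$$
Ee^{-b\ell(t)}=P(\ell(t)\le e_b)=P(t\le\tau(e_b)).
$$

Thus $Ee^{-bQ}=\nu(-\infty,0]$, where

$$
\nu(dx)=E\big[e^{-bS};\ G+M-D-\tau(e_b)\in dx\big].
$$

By (5), $D+\tau(e_b)$ has Laplace transform

$$
\frac{\mu b\,\phi(\theta)}{\theta\,(b+\phi(\theta))}.
$$

This is the transform of the density $\mu b\,P(\tau(e_b)>t)$. So $\nu$ has no atoms. Its total mass is $A(0,b)$, and its Fourier transform is

$$
\hat\nu(u)=A(-iu,b)\,m_q(u)\,\frac{\mu b\,\phi(iu)}{iu\,(b+\phi(iu))}.
$$

The Gil-Pelaez inversion formula

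$$
\nu(-\infty,0]=\frac{\nu(\mathbb R)}2-\frac1\pi\int_0^\infty\operatorname{Im}\hat\nu(u)\,\frac{du}u
$$

now gives (b).

(c) Let $L'(\cdot)=L(\cdot-G-M)$. By stationarity, $L'$ is a copy of $L$ independent of $(G,M(\cdot),M)$. Put $d(t)=(M-M(t))^+$, a nonincreasing function. By Theorem 1 and (4),

$$
B\overset d=G+\inf\{t>0:L'(0,d(t)]=0\}.
$$

Let $D'=\inf\{u>0:L'(0,u]>0\}$. For $u>0$, stationarity and (4) give $P(L'(0,u]=0)=P(D\ge u)$. Hence $D'\overset d=D$.

If $D'=0$, the condition $L'(0,d(t)]=0$ is exactly $d(t)\le D'$. If $D'>0$, it is implied by $d(t)<D'$ and it implies $d(t)\le D'$. The infima of $t$ under these two conditions differ only when $D'$ lies in a countable set determined by $d$. This has probability zero, because $D'$ is independent of $d$ and has no atoms in $(0,\infty)$. So $B\overset d=G+K$, and $K$ is independent of $G$.

Now let $q=0$. Let $e_\alpha$ be the first point of an independent Poisson process $\Pi$ of rate $\alpha$. Put

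$$
y_\alpha=\inf\{y:\sigma_y\ge e_\alpha\},\qquad N_\alpha=\sup_{y\ge y_\alpha}V_y-M(e_\alpha).
$$

Then $M-M(e_\alpha)=N_\alpha^+$. Since $P(K=e_\alpha)=0$,

$$
Ee^{-\alpha K}=P(K<e_\alpha)=P(M-M(e_\alpha)\le D)=P(N_\alpha\le D).
$$

The pair $(V_y,\Pi(\sigma_y))$ is a Lévy process, and $y_\alpha$ is the first jump time of its second coordinate. Its rate is $k=\Psi_\alpha(0)$. By the Lévy–Itô decomposition, the following three objects are independent:

* the path of $V$ before $y_\alpha$, which is a killed Lévy process with exponent $\Psi_\alpha$;
* the jump $\Delta$ of $V$ at $y_\alpha$;
* the later increments of $V$, whose supremum is a copy of $M$.

The same decomposition gives $\Psi_0(u)=\Psi_\alpha(u)-kEe^{iu\Delta}$. Therefore

$$
Ee^{iuV_{y_\alpha}}=\frac k{\Psi_\alpha(u)}\,Ee^{iu\Delta}=1-\frac{\Psi_0(u)}{\Psi_\alpha(u)}.
$$

By the Wiener–Hopf factorization of the killed path, $M(e_\alpha)$ is independent of $V_{y_\alpha-}-M(e_\alpha)$, and hence of $V_{y_\alpha}-M(e_\alpha)$. The characteristic function of this last variable is thus $(1-\Psi_0/\Psi_\alpha)/m_\alpha$. Multiplying by $m_0$ gives that of $N_\alpha$. ∎

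### Proof of Theorem 3

Pass to right-continuous versions, write $Z$ for the copy $z(\cdot+)$, and let $\overline Z$ be its running supremum. Since $a\ge0$ and $\ell$ is nondecreasing, $Q^->a$ holds exactly when

$$
\overline Z_t-\ell((t-D)+)>a\qquad\text{for some }t<\zeta.
$$

For $x>0$, the inequality $\ell(t+)<x$ is equivalent to $\tau(x-)>t$. So the event holds exactly when

$$
D+\tau\big((\overline Z_t-a)-\big)>t\qquad\text{for some }t\in(T_a,\zeta). \tag{14}
$$

We may exclude $t=T_a$ because the left side is nondecreasing in $t$ and the inequality is strict.

Condition on $\{T_a<\zeta\}$ and on $(T_a,O_a)$. Put

$$
Z'=Z_{T_a+\cdot}-Z_{T_a},\qquad\zeta'=\zeta-T_a,\qquad\tau'=\tau(O_a+\cdot)-\tau(O_a).
$$

These are independent copies of $Z$, $\zeta$ and $\tau$, independent of $(D,\tau(O_a))$. We have $\overline Z_{T_a+s}-a=O_a+\overline{Z'}_s$, and $\tau$ is a.s. continuous at $O_a$. With the convention $\tau'(0-)=0$, (14) becomes

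$$
D+\tau(O_a)+\sup_{0<s<\zeta'}\big(\tau'(\overline{Z'}_s-)-s\big)>T_a.
$$

Apply (10) to $-Z'$. Since $x\mapsto\tau'(x-)$ is nondecreasing and left-continuous, the supremum equals

$$
\sup\{\tau'(H^+_y-)-\sigma^+_y:\sigma^+_y<\zeta'\},
$$

where $(\sigma^+,H^+)$ is built from $Z'$. By independence, almost surely $\tau'(H^+_y-)=\tau'(H^+_y)$ for all rational $y$. Since $y\mapsto\tau'(H^+_y)-\sigma^+_y$ is right-continuous, the supremum equals $M^+$. ∎

### Proof of Theorem 4

Let $q>0$. Proposition 6 and (3) apply to this $\ell$. The height of the peak of (12) is at most $a$ exactly when

$$
S\le a\qquad\text{and}\qquad G+\sigma_y+r\le\tau(a-S+H_y)\ \text{ whenever }\sigma_y<\zeta'.
$$

On $\{S\le a\}$ put $\tau'=\tau(a-S+\cdot)-\tau(a-S)$. The second condition reads

$$
G+r+\sup\{\sigma_y-\tau'(H_y):\sigma_y<\zeta'\}\le\tau_{a-S}.
$$

Given $(G,S)$ and $J_{a-S}=j$, the process $\tau'$ is independent of $\tau_{a-S}$ and has the law of $\tau$ started in phase $j$. This gives the formula.

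For $q=0$, let $q\downarrow0$ with the coupling used in Theorem 1. The pair $(G,S)$ is eventually constant, while $Q^r$ and $M_j$ increase to their limits. The indicators on both sides therefore converge almost surely. ∎

## 6. Special cases

**Random service, and the theorem of [7].** Let $Z=-C$, where $C$ is a subordinator with Laplace exponent $\chi$ and $EC_1>\mu$. Take $q=0$. Then $G=S=0$, and we may take $\sigma_y=y$ and $H=C$. The process $V_y=y-\tau'(C_y)$ has no positive jumps.

If $V$ is nonincreasing, then $Q=0$. Otherwise $M$ is exponential, and its rate is the positive root $\gamma$ of $\gamma=\chi(\phi(\gamma))$. Theorem 2(a) and (5) give

$$
P(Q>a)=P(M>D+\tau_a)=\mu\,\frac{\phi(\gamma)}\gamma\,e^{-\phi(\gamma)a}.
$$

For $C_t=t$ we have $\gamma=\phi(\gamma)$, and this is (2) with $\theta^*=\gamma$. Taking $r=0$ in Theorem 1 gives the Palm version $P(Q^0>a)=e^{-\gamma a}$.

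In [7], $X$ is the reflection of a Lévy process $Y$ with Laplace exponent $\psi_Y$ and right inverse $\Phi_Y$.

* If $Y$ is spectrally negative, then $\phi(\theta)=\theta/\Phi_Y(\theta)$, so $\gamma=\psi_Y(1)$.
* If $Y$ is spectrally positive, then $\phi=\Phi_Y$, so $\psi_Y(\gamma)=\gamma$.

These are the two parts of [7, Theorem 3].

**One-sided, nonmonotone $Z$.** Let $\psi_Z$ be the Laplace exponent of whichever of $\pm Z$ has no positive jumps, and let $\Phi_Z$ be its right inverse. The ladder exponents are explicit [1, Ch. VII]. Up to a constant factor, (7) becomes

$$
\Psi_q(u)=\Phi_Z(q-iu)+\phi(iu)
$$

if $Z$ has no negative jumps, and

$$
\Psi_q(u)=\frac{q-iu-\psi_Z(\phi(iu))}{\Phi_Z(q-iu)-\phi(iu)}
$$

if $Z$ has no positive jumps. In the first case $V$ is a difference of two independent subordinators, as are the auxiliary processes of [3]. In general its two terms are dependent, and (7) accounts for that dependence through the joint ladder exponent $\kappa$.
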